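\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title{On smooth functions of polynomials in deterministic and GUE matrices:\\ a proof by doubling the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X^N$ be a tuple of independent $N\times N$ GUE matrices, $Z$ a tuple of deterministic matrices in $\M_N(\C)\otimes\M_M(\C)$, and $P$ a self-adjoint non-commutative polynomial. Collins, Guionnet and Parraud proved that the expected normalized trace of $f(P(X^N\otimes I_M,Z,Z^*))$ differs from its free counterpart by $O(M^2N^{-2}\norm{f}_{\mathcal C^6})$. We give a short proof of this theorem, in which five derivatives suffice. We compare a GUE matrix of size $2N$ with the direct sum of two GUE matrices of size $N$. Because the two blocks can be exchanged, the error is a covariance, which the Poincar\'e inequality controls. The theorem follows by summing over the sizes $N,2N,4N,\dots$
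\end{abstract}

\section{Introduction}

Voiculescu \cite{Vo} showed that the normalized trace of a polynomial in large independent GUE matrices converges to the trace of the same polynomial in free semicircular variables. This describes most of the spectrum, but it cannot detect a single outlying eigenvalue. Haagerup and Thorbj\o rnsen \cite{HT} excluded outliers by proving that, for smooth test functions, the expected normalized trace converges at speed $N^{-2}$. Male \cite{Male} extended their work to include deterministic matrices. Both proofs linearize the polynomial and analyze a matrix-valued Stieltjes transform.

Collins, Guionnet and Parraud \cite{CGP} then obtained a non-asymptotic estimate which allows a second tensor factor and arbitrary deterministic matrices. Our purpose is to give a simple proof of it. In the statement below, $\tr$ is the normalized trace and $\tau_N\otimes\tau_M$ is its free counterpart; see Section \ref{sec:setting}.

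\begin{theorem}\label{main}
Consider
\begin{itemize}
\item independent GUE matrices $X^N=(X_1^N,\dots,X_d^N)$ of size $N$,
\item a free semicircular system $x=(x_1,\dots,x_d)$, free from $\M_N(\C)$,
\item deterministic matrices $Z=(Z_1,\dots,Z_q)$ in $\M_N(\C)\otimes\M_M(\C)$, with $K=1+\max_j\norm{Z_j}$,
\item a self-adjoint polynomial $P$ in $d+2q$ non-commuting variables, of degree at most $p$, where $p\geq1$,
\item a function $f\in\mathcal C^5(\R)$ such that $|f|_5:=\sum_{j=1}^5\Vert f^{(j)}\Vert_\infty$ is finite,
\end{itemize}
and put
\[
\Delta(f)=\E\tr f\big(P(X^N\otimes I_M,Z,Z^*)\big)-\tau_N\otimes\tau_M\Big(f\big(P(x\otimes I_M,Z,Z^*)\big)\Big).
\]
There is a constant $C_P$, depending only on $P$, such that for all $N,M\geq1$,
\[
|\Delta(f)|\leq C_P\,K^{5p}\,\frac{M^2}{N^2}\,|f|_5 .
\]
If $Z_j=I_N\otimes Y_j$ and the matrices $Y_1,\dots,Y_q,Y_1^*,\dots,Y_q^*$ commute, the factor $M^2$ can be omitted.
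\end{theorem}

Some comments are in order.
\begin{itemize}
\item Since $|f|_5\leq\norm{f}_{\mathcal C^6}$, this contains \cite[Theorem 1.1]{CGP}, with the polynomial $L_P=C_PK^{5p}$. The Fourier form of the estimate, \cite[Theorem 3.1]{CGP}, is Theorem \ref{fourier} below. These two statements are the ones used in the applications of that paper.
\item In the last assertion we have written out that commutation includes the adjoints. This is the hypothesis used in the proof in \cite{CGP}; without the adjoints it would be empty for $q=1$.
\item The order $M^2/N^2$ is attained, as we check in Subsection \ref{sec:sharp}.
\end{itemize}

The proof in \cite{CGP} interpolates between $X^N$ and $x$ inside a free product. It then approximates the interpolating operators by matrices made of $k\times k$ blocks. This produces a covariance and an off-diagonal remainder, and the remainder is removed by a Schwinger--Dyson recursion, generating functions and Gr\"onwall's inequality. Parraud \cite{Par1} developed this method into an expansion to all orders for $M=1$. Jekel \cite{Jek} gave a combinatorial proof of that expansion for polynomial test functions, and \cite{Par2,JNP} contain further extensions. The polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} is a different route. For $Z=I_N\otimes Y$ it gives expansions whose errors do not depend on $M$ \cite{CGV}, a refinement that we do not reprove. It relies on expected moments being polynomials in $1/N$, which is not the case for arbitrary deterministic matrices.

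The closest precedent for our argument is the work of Bandeira, Boedihardjo and van Handel \cite{BBV}. For matrices which are affine in Gaussian variables, they interpolate between $k$ independent copies placed on the diagonal and a fully coupled model, and let $k\to\infty$. Interpolating between a system and two independent subsystems is also the idea of Guerra and Toninelli \cite{GT} for spin glasses. From \cite{CGP} we take the reduction to $e^{\ii yP}$ and the use of the sizes $kN$ to reach the free model. The Poincar\'e inequality is applied to partial traces as in \cite{HT,CGP}.

What we add is the observation that one should use just \emph{two} blocks, and iterate. The derivative along the interpolation is then exactly a covariance, with no remainder. No computation takes place in a free product, and the only input from free probability is Voiculescu's qualitative theorem.

As an illustration, the theorem excludes outliers when $M=o(N^{1/3})$ and $K$ is bounded, as in \cite{CGP}. We write $\sigma(\cdot)$ for the spectrum.

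\begin{cor}\label{outliers}
In the setting of Theorem \ref{main}, for $0<\delta\leq1$ and some constant $C'_P$,
\[
\Prob\Big(\sigma\big(P(X^N\otimes I_M,Z,Z^*)\big)\not\subset\sigma\big(P(x\otimes I_M,Z,Z^*)\big)+(-\delta,\delta)\Big)\leq C'_P\,K^{5p}\,\frac{M^3}{N\delta^5}.
\]
\end{cor}

Section \ref{sec:setting} collects notation and textbook facts. Theorem \ref{main} is proved in Section \ref{sec:proof}. The corollary and the example are in Section \ref{sec:cons}.

\section{Setting and standard tools}\label{sec:setting}

We write $\Tr$ and $\tr$ for the trace and the normalized trace of a matrix of any size, and $\norm{A}$ for its operator norm. We put $\norm{A}_{\HS}^2=\Tr A^*A$ and $\norm{A}_2^2=\tr A^*A$. The matrix units are $E_{ab}$. An element of $\M_n(\C)\otimes\M_M(\C)$ can be cut into blocks in two ways:
\[
A=\sum_{a,b=1}^nE_{ab}\otimes A_{ab}=\sum_{u,v=1}^MA^{uv}\otimes E_{uv}.
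\]
Elements of the first factor are identified with their tensor product with $I_M$, and $P(X,Z)$ is short for $P(X\otimes I_M,Z,Z^*)$. We expand $P=\sum_Qc_QQ$ in monomials and may take $p=\max(1,\deg P)$. The letter $C$ denotes constants which depend only on $P$, the number of its variables being regarded as part of $P$.

\subsection{Free probability}

Let $(\mathcal A_N,\tau_N)$ be the reduced free product of $(\M_N(\C),\tr)$ with the $C^*$-algebra of a free semicircular system $x$; see \cite[Lecture 7]{NS}. Let $\tau_M$ be the normalized trace on $\M_M(\C)$. Then $P(x,Z)$ is a self-adjoint element of $\mathcal A_N\otimes\M_M(\C)$, and $\norm{x_i}=2$.

We use Voiculescu's theorem in the following form \cite[Theorem 5.4.5]{AGZ}. Let $D^k$ be tuples of deterministic Hermitian matrices of size $n_k\to\infty$, uniformly bounded in norm, whose joint moments converge to those of a tuple $D$. Then $\E\tr Q(X^{n_k},D^k)\to\tau(Q(x,D))$ for every polynomial $Q$, where $x$ is free from $D$.

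\begin{prop}\label{limit}
Fix $N$, $M$ and $Z$. If $h$ is a polynomial or a bounded continuous function, then
\[
\lim_{k\to\infty}\E\tr h\big(P(X^{kN},I_k\otimes Z)\big)=\tau_N\otimes\tau_M\big(h(P(x,Z))\big).
\]
\end{prop}

\begin{proof}
Let $D$ be a Hermitian basis of $\M_N(\C)$ and $D^k=I_k\otimes D$. For polynomial $h$, each block $h(P(X^{kN},I_k\otimes Z))^{uu}$ is a fixed polynomial in $(X^{kN},D^k)$. Apply Voiculescu's theorem and average over $u$. The spectral measure of $P(x,Z)$ has compact support, so convergence of moments implies weak convergence.
\end{proof}

\subsection{Words and their derivatives}

Fix $y\in\R$. A \emph{word} of length $\ell\geq 0$ is a product of $\ell$ letters, each of which is one of
\[
X_i,\qquad Z_j,\qquad Z_j^*,\qquad e^{\ii tP(X,Z)}\quad(t\in\R,\ |t|\leq|y|).
\]
It is an entire function of the entries of $X_1,\dots,X_d$. We write $\partial^i_{ab}$ for the derivative with respect to the $(a,b)$ entry of $X_i$. When the $X_i$ are Hermitian the exponentials are unitary, so a word $W$ of length $\ell$ satisfies
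\begin{equation}\label{wordnorm}
\norm{W}\leq R^\ell,\qquad R:=K\max(1,\norm{X_1},\dots,\norm{X_d}).
\end{equation}

\begin{lemma}\label{deriv}
For every word $W$ of length $\ell$ and every $i$, there is a complex measure $\nu$ on pairs of words $(U,V)$ of total length at most $\ell+p$, not depending on $X$, $a$ or $b$, such that
\[
\partial^i_{ab}W=\int UE_{ab}V\,d\nu(U,V),\qquad \int d|\nu|\leq C\ell(1+|y|).
\]
\end{lemma}

\begin{proof}
Apply the product rule. A letter $X_i$ gives $E_{ab}$. By Duhamel's formula, an exponential gives
\[
\partial^i_{ab}e^{\ii tP}=\ii t\sum_Qc_Q\sum_{Q=Q_1X_iQ_2}\int_0^1e^{\ii\alpha tP}Q_1\,E_{ab}\,Q_2e^{\ii(1-\alpha)tP}\,d\alpha .
\]
Here one letter is replaced by at most $p+1$ letters, and the total weight is at most $C|y|$. The other letters have derivative zero.
\end{proof}

In particular, all derivatives of a word grow at most polynomially on Hermitian tuples.

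\subsection{Gaussian matrices}

Let $\gamma$ be a symmetric $n\times n$ array of non-negative numbers. A jointly Gaussian centered tuple $X$ of Hermitian matrices has \emph{profile} $\gamma$ if
\[
\E\big[(X_i)_{ab}(X_j)_{ce}\big]=\delta_{ij}\delta_{ae}\delta_{bc}\,\gamma_{ab}.
\]
Independent GUE matrices of size $n$ are the case $\gamma_{ab}=1/n$.

\begin{prop}\label{gauss}
Let $F(X)$ be a linear combination of the entries of a word.
\begin{itemize}
\item If $X$ has profile $\gamma$, then
\begin{equation}\label{poincare}
\E|F(X)-\E F(X)|^2\leq\sum_{i,a,b}\gamma_{ab}\,\E|\partial^i_{ab}F(X)|^2 .
\end{equation}
\item If $G^0,G^1$ are independent with profiles $\gamma^0,\gamma^1$, and $G^s=\sqrt{1-s}\,G^0+\sqrt s\,G^1$, then
\begin{equation}\label{interp}
\E F(G^1)-\E F(G^0)=\frac12\int_0^1\sum_{i,a,b}(\gamma^1_{ab}-\gamma^0_{ab})\,\E\big[\partial^i_{ab}\partial^i_{ba}F(G^s)\big]\,ds .
\end{equation}
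\end{itemize}
\end{prop}

\begin{proof}
These are the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} and the Gaussian interpolation formula \cite[Section 1.3]{Tal}, in complex coordinates. Indeed, $X_i$ has independent real coordinates of variance $\gamma_{aa}$ along $E_{aa}$, and of variance $\gamma_{ab}$ along $H=(E_{ab}+E_{ba})/\sqrt2$ and $H'=\ii(E_{ab}-E_{ba})/\sqrt2$ for $a<b$. Moreover
\[
|\partial_HF|^2+|\partial_{H'}F|^2=|\partial_{ab}F|^2+|\partial_{ba}F|^2,\qquad \partial_H^2+\partial_{H'}^2=2\partial_{ab}\partial_{ba}.\qedhere
\]
\end{proof}

We also recall that a GUE matrix $G$ of size $n$ satisfies
\begin{equation}\label{tail}
\Prob(\norm{G}>r)\leq2e^{-nr^2/16}\qquad(r\geq9).
\end{equation}
To see this, take a $1/4$-net of the unit sphere of $\C^n$ with at most $81^n$ points. Then $\norm{G}\leq2\max|\langle\xi,G\xi\rangle|$ over the net, and each $\langle\xi,G\xi\rangle$ is centered Gaussian of variance $1/n$. So the probability is at most $2\cdot81^ne^{-nr^2/8}$, which gives \eqref{tail}. In particular, every moment of $\norm{G}$ is bounded uniformly in $n$.

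\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Outline of the proof}\label{sec:outline}

Fix $n\geq1$ and a tuple $Z$ in $\M_n(\C)\otimes\M_M(\C)$, and put $\widetilde Z=I_2\otimes Z=Z\oplus Z$. Let $G,G',G''$ be independent $d$-tuples of independent GUE matrices, of sizes $2n,n,n$. For $s\in[0,1]$, set
\[
G^s=\sqrt{1-s}\,G+\sqrt s\,(G'\oplus G'').
\]
At $s=0$ the pair $(G^s,\widetilde Z)$ is our model in size $2n$. At $s=1$ it is the direct sum of two copies of our model in size $n$. Let $\eps_a=1$ for $a\leq n$ and $\eps_a=-1$ for $n<a\leq 2n$. The profile of $G^s$ is
\begin{equation}\label{profile}
\gamma^s_{ab}=\frac{1+s\,\eps_a\eps_b}{2n}\leq\frac1n .
\end{equation}
The change in the profile has rank one. As a result, the interpolation formula will only involve products of two \emph{signed partial traces}
\[
T(A)=\frac1{2n}\sum_{a=1}^{2n}\eps_aA_{aa}\in\M_M(\C),\qquad A\in\M_{2n}(\C)\otimes\M_M(\C).
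\]
Each of them is centered by symmetry, hence of order $M/n$ by the Poincar\'e inequality (Lemma \ref{variance}). Doubling the dimension therefore costs $M^2/n^2$ (Lemma \ref{doubling}), and these costs form a geometric series.

\subsection{The estimate for exponentials}

\begin{theorem}\label{fourier}
In the setting of Theorem \ref{main}, let $f(t)=\int e^{\ii yt}\,d\mu(y)$ for a finite complex measure $\mu$ on $\R$. Then
\[
|\Delta(f)|\leq C\,K^{4p}\,\frac{M^2}{N^2}\int(|y|+y^4)\,d|\mu|(y).
\]
\end{theorem}

In the next two lemmas we keep the notation of Subsection \ref{sec:outline}, and words are evaluated at $(G^s,\widetilde Z)$.

\begin{lemma}\label{variance}
For every $s\in[0,1]$ and every word $W$ of length $\ell\leq2p$,
\[
\big(\E\norm{T(W)}_2^2\big)^{1/2}\leq C\,K^{\ell+p}(1+|y|)\,\frac Mn .
\]
\end{lemma}

\begin{proof}
Let $S=\left(\begin{smallmatrix}0&I_n\\ I_n&0\end{smallmatrix}\right)$. By \eqref{profile}, the tuple $SG^sS$ has the same law as $G^s$. Also $S\widetilde ZS=\widetilde Z$. Hence $SWS$ has the same law as $W$. Since $T(SWS)=-T(W)$, we obtain
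\[
\E\,T(W)=0 .
\]
Applying \eqref{poincare} to each entry of $T(W)$ now gives
\begin{equation}\label{afterP}
\E\norm{T(W)}_2^2\leq\frac1n\sum_i\E\sum_{a,b}\norm{T(\partial^i_{ab}W)}_2^2 .
\end{equation}

Let $J=\operatorname{diag}(\eps_a)$, and let $U,V\in\M_{2n}(\C)\otimes\M_M(\C)$ be arbitrary. The $(u,v)$ entry of $T(UE_{ab}V)$ is
\[
\frac1{2n}\sum_{w=1}^M\Tr\big(JU^{uw}E_{ab}V^{wv}\big)=\frac1{2n}\Big(\sum_{w=1}^MV^{wv}JU^{uw}\Big)_{ba}.
\]
Using Cauchy--Schwarz in $w$, then $\norm{V^{wv}}\leq\norm{V}$ and $\norm{U}_{\HS}^2\leq2nM\norm{U}^2$, we find
\begin{align*}
\sum_{a,b}\norm{T(UE_{ab}V)}_2^2&=\frac1{4n^2M}\sum_{u,v}\Big\Vert\sum_wV^{wv}JU^{uw}\Big\Vert_{\HS}^2\\
&\leq\frac{\norm{V}^2}{4n^2}\sum_{u,v,w}\norm{U^{uw}}_{\HS}^2=\frac{M}{4n^2}\norm{V}^2\norm{U}_{\HS}^2\leq\frac{M^2}{2n}\norm{U}^2\norm{V}^2 .
\end{align*}
Together with Lemma \ref{deriv}, Minkowski's inequality and \eqref{wordnorm}, this yields
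\[
\sum_{a,b}\norm{T(\partial^i_{ab}W)}_2^2\leq C(1+|y|)^2R^{2(\ell+p)}\,\frac{M^2}{n}.
\]
Finally $\norm{G^s_i}\leq\norm{G_i}+\norm{G'_i}+\norm{G''_i}$, so $\E R^{2(\ell+p)}\leq CK^{2(\ell+p)}$ by \eqref{tail}. Substitute in \eqref{afterP}.
\end{proof}

\begin{lemma}\label{doubling}
For every $y\in\R$,
\[
\Big|\E\tr e^{\ii yP(X^n,Z)}-\E\tr e^{\ii yP(X^{2n},I_2\otimes Z)}\Big|\leq C\,K^{4p}(|y|+y^4)\,\frac{M^2}{n^2}.
\]
\end{lemma}

\begin{proof}
Let $F(X)=\tr e^{\ii yP(X,\widetilde Z)}$. The difference to be estimated is $\E F(G^1)-\E F(G^0)$. By cyclicity of the trace,
\[
\partial^i_{ba}F=\ii y\sum_Qc_Q\sum_{Q=Q_1X_iQ_2}\tr\big(E_{ba}\,Q_2e^{\ii yP}Q_1\big).
\]
Apply Lemma \ref{deriv} to the words $Q_2e^{\ii yP}Q_1$, which have length at most $p$. We get
\[
\partial^i_{ab}\partial^i_{ba}F=\int\tr(E_{ba}UE_{ab}V)\,d\nu_i(U,V)=\frac1{2n}\int\tr(U_{aa}V_{bb})\,d\nu_i(U,V),
\]
where $U,V$ have total length at most $2p$, the measure $\nu_i$ does not depend on $X,a,b$, and $\int d|\nu_i|\leq C|y|(1+|y|)$. Insert this in \eqref{interp}. Since $\gamma^1_{ab}-\gamma^0_{ab}=\eps_a\eps_b/(2n)$, the sums over $a$ and $b$ separate:
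\[
\E F(G^1)-\E F(G^0)=\frac12\sum_i\int_0^1\!\!\int\E\tr\big(T(U)\,T(V)\big)\,d\nu_i(U,V)\,ds .
\]
By Cauchy--Schwarz and Lemma \ref{variance}, the integrand is at most $CK^{4p}(1+|y|)^2M^2/n^2$ in absolute value. We conclude with $|y|(1+|y|)^3\leq4(|y|+y^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
By Fubini's theorem we may assume that $f(t)=e^{\ii yt}$. Put
\[
m_k=\E\tr f\big(P(X^{2^kN},I_{2^k}\otimes Z)\big),\qquad k\geq0.
\]
By Proposition \ref{limit}, $\Delta(f)=m_0-\lim_km_k$. Apply Lemma \ref{doubling} with $n=2^kN$ and the tuple $I_{2^k}\otimes Z$, for which $K$ and $M$ are unchanged. This gives
\[
|\Delta(f)|\leq\sum_{k\geq0}|m_k-m_{k+1}|\leq C\,K^{4p}(|y|+y^4)\,\frac{M^2}{N^2}\sum_{k\geq0}4^{-k}.\qedhere
\]
\end{proof}

\subsection{From exponentials to smooth functions}

\begin{proof}[Proof of Theorem \ref{main}]
Constants do not contribute to $\Delta$, so assume that $f(0)=0$. Then $|f(t)|\leq|t|\,|f|_5$. Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
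\[
\rho=\Big(1+\sum_Q|c_Q|\Big)(9K)^p,\qquad g(t)=f(t)\chi(t/\rho).
\]
We have $\norm{P(x,Z)}\leq\rho$, and $\norm{P(X^N,Z)}\leq\rho$ unless some $\norm{X_i^N}$ exceeds $9$. Thus Cauchy--Schwarz and \eqref{tail} give
\[
|\Delta(f-g)|\leq|f|_5\;\E\Big[\norm{P(X^N,Z)}\mathbf 1_{\{\max_i\Vert X_i^N\Vert>9\}}\Big]\leq CK^pe^{-N}|f|_5 .
\]

The function $g$ is supported in $[-2\rho,2\rho]$, where $|f|\leq2\rho|f|_5$. Each derivative falling on the cutoff brings a factor $1/\rho\leq1$, so $|g|_5\leq C|f|_5$. Let $\hat g(y)=\frac1{2\pi}\int g(t)e^{-\ii yt}dt$. By Cauchy--Schwarz with the weight $1+y^2$, and by Plancherel's identity,
\[
\int(|y|+y^4)|\hat g(y)|\,dy\leq C\Big(\int(y^2+y^{10})|\hat g(y)|^2dy\Big)^{1/2}\leq C\big(\Vert g'\Vert_{L^2}+\Vert g^{(5)}\Vert_{L^2}\big)\leq C\sqrt\rho\,|f|_5 .
\]
As $\hat g$ is also bounded, it is integrable, and Theorem \ref{fourier} applies to $g$ with $d\mu=\hat g(y)\,dy$. Adding the estimates for $\Delta(g)$ and $\Delta(f-g)$ proves the first assertion.

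For the second, a unitary change of basis in $\C^M$ makes all the $Y_j$ diagonal, since they are commuting normal matrices. Both $P(X^N,Z)$ and $P(x,Z)$ then split into $M$ diagonal blocks. Hence $\Delta(f)$ is the average of $M$ quantities of the same kind, in each of which $M=1$ and $Z_j=\lambda_jI_N$ with $|\lambda_j|\leq\norm{Y_j}$. The first assertion applies to each of them.
\end{proof}

The last paragraph also removes the factor $M^2$ from Theorem \ref{fourier} in the commuting case.

\section{Consequences}\label{sec:cons}

\subsection{Proof of Corollary \ref{outliers}}

Let $\Sigma=\sigma(P(x,Z))$. Convolve the indicator of $\{t:\operatorname{dist}(t,\Sigma)\geq\delta/2\}$ with $\delta^{-1}\varphi(\cdot/\delta)$, where $\varphi$ is a fixed smooth probability density supported in $[-1/4,1/4]$. The resulting function $f\geq0$ vanishes on $\Sigma$, equals $1$ outside $\Sigma+(-\delta,\delta)$, and satisfies $|f|_5\leq C\delta^{-5}$. By Markov's inequality, the probability to be estimated is at most $\E\Tr f(P(X^N,Z))=NM\Delta(f)$. Theorem \ref{main} concludes the proof. \qed

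\subsection{The order $M^2/N^2$ is attained}\label{sec:sharp}

We use the flip operator, which also appears in \cite{Par2} as an obstruction to bounding permuted products. Let $d=q=1$ and $N=mM$, and take
\[
Z=I_m\otimes\sum_{a,b=1}^ME_{ab}\otimes E_{ba},\qquad P=(XZ)^4+(Z^*X)^4,\qquad f(t)=t .
\]
Then $Z$ is a self-adjoint unitary, $K=2$ and $|f|_5=1$. Wick's formula writes $\E\tr(X^NZ)^4$ as a sum over three pairings. The two non-crossing ones each give $\tr(BZBZ)$, where $B=I_N\otimes\frac1N\sum_aZ_{aa}$, and this does not depend on $m$. The crossing one gives
\[
\frac1{N^3}\sum_{a,b,c,e=1}^N\tr(Z_{bc}Z_{eb}Z_{ae}Z_{ca})=\frac{1}{N^3}\cdot mM^4\cdot\frac1M=\frac{M^2}{N^2},
\]
because a term equals $1/M$ when its four indices lie in the same one of the $m$ blocks, and vanishes otherwise. Replacing $m$ by $km$ and letting $k\to\infty$, Proposition \ref{limit} shows that the non-crossing terms add up to the free value. Therefore $\Delta(f)=2M^2/N^2$.

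\end{document}
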